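\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\law}{\mathcal{L}}
\newcommand{\EV}{\mathrm{E}}
\renewcommand{\Pr}{\mathrm{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}^{d-1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\BFTC}{\mathrm{BFTC}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{cond}{Condition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

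\title{Markov tail chains by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seen from an extreme value, a stationary, regularly varying and asymptotically
homogeneous Markov chain in $\RR^d$ looks like a pair of Markov chains, one
running forward and one backward in time, whose transition laws are adjoint.
We give a short, self-contained proof of this theorem of Jan\ss en and Segers.
The adjoint relation makes the two kernels dual with respect to the limit
measure of the marginal distribution. Applied to products of functions
vanishing near the origin, this duality yields the existence and the form of
the two-sided limit in one calculation. Neither the general theory of tail
processes nor the time-change formula is needed. The proof also covers
non-Markovian processes with a Markovian forward tail chain.
\end{abstract}

\section{Introduction}
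\label{S:intro}

Let $X_0, X_1, \ldots$ be random vectors in $\RR^d$ generated by
\begin{equation}
\label{E:MC}
  X_t = \Phi(X_{t-1}, \eps_t), \qquad t = 1, 2, \ldots.
\end{equation}
Here the innovations $\eps_t$ are i.i.d., take values in a measurable space
$\EE$ and are independent of $X_0$, and the map
$\Phi : \RR^d \times \EE \to \RR^d$ is measurable. A stationary chain is always
taken to be indexed by $\ZZ$.

Suppose that $X_0$ is regularly varying and that $\Phi$ is asymptotically
homogeneous in its first argument. \citet{JS14} determined the weak limit of
$\{X_t / \norm{X_0}\}$ given $\norm{X_0} > x$, as $x \to \infty$. At nonnegative
times the limit is a Markov chain (their Theorem~2.1). Their main result
(Corollary~5.1) is that, under stationarity, the limit exists at all times and
is a \emph{back-and-forth tail chain}: given the present, its future and its
past are independent Markov chains with adjoint transition laws. The purpose of
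this paper is to prove this result more simply, under the same hypotheses.

Forward tail chains go back to \citet{Smith92} and \citet{Perfekt94,Perfekt97};
see \citet{RZ13} for a treatment in terms of kernels. The adjoint relation and
the two-sided theorem for $d = 1$ are due to \citet{S07}. For general $d$,
\citet{JS14} pass from the forward to the two-sided limit in four steps. From
\citet{BS09} they import, first, the existence of a two-sided limit and, second,
the time-change formula for it, which they extend to measurable functions.
Third, they show by a reduction and two inductions that back-and-forth tail
chains satisfy the same formula. Fourth, a further induction shows that the
formula and the forward law determine the whole law. The univariate proof of
\citet{S07} takes the limit directly, but it too rests on the third step. Later
work derives the time-change formula quickly from the tail measure, once that
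measure has been constructed \citep{PS18,DHS18}, and \citet{S20} follows this
route for nonnegative Markov trees.

The proof below omits all four steps. It rests on two observations. The first
is that weak convergence can be tested on products $\prod_j f_j(X_j/x)$ in which
every factor vanishes near the origin. Such a product is zero unless the process
is large at the earliest time involved, so the forward theorem, started at that
time, gives its asymptotics. The second is that the forward and backward kernels
$K$ and $K^*$ satisfy
\[
  \int g \, Kh \, \dd\mu = \int h \, K^* g \, \dd\mu
  \qquad \text{if } g(0) = h(0) = 0,
\]
where $\mu$ is the limit measure of $X_0$. This identity carries the starting
time to $0$. With three factors, for instance, the whole calculation is
\[
  \frac{\EV[f_{-1}(X_{-1}/x) f_0(X_0/x) f_1(X_1/x)]}{\Pr(\norm{X_0} > x)}
  \to \int f_{-1} \, K(f_0 \, K f_1) \, \dd\mu
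  = \int (K^* f_{-1}) \, f_0 \, (K f_1) \, \dd\mu .
\]

What we contribute is this combination; the ingredients have a history.
Reversing a Markov process by duality with respect to a possibly infinite
measure is classical \citep{Hunt60,Nagasawa64}, and \citet{EK15} use such
duality to construct stationary max-stable processes. Subtracting the value of a
test function at zero and lowering the threshold from $x$ to $\delta x$ are
devices of \citet{S07} and \citet{BS09}. Our Lemma~\ref{L:exist} is a condensed
form of the admissibility argument of \citet{S07} and \citet{JS14}. No result of
these papers is assumed. We use only textbook probability \citep{Kallenberg02},
chiefly Skorokhod's representation theorem, L\'evy's continuity theorem and the
existence of regular conditional distributions.

Section~\ref{S:forward} obtains the forward tail chain by a coupling.
Section~\ref{S:test} treats the product test functions and
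section~\ref{S:adjoint} the duality. The main theorem is proved in
section~\ref{S:BFTC}. Section~\ref{S:examples}, on which nothing else depends,
recovers the time-change formula and gives an example.

We close with some notation. The Euclidean norm is $\norm{\cdot}$, its unit
sphere is $\Sp$, a prime denotes transposition, $\law$ stands for law and
$\Rightarrow$ for weak convergence. We put $V(x) = \Pr(\norm{X_0} > x)$. Given
$\alpha > 0$, we write $\rho(\dd r) = \alpha r^{-\alpha-1} \, \dd r$ on
$(0, \infty)$, and $Y$ always denotes a random variable with
$\Pr(Y > y) = y^{-\alpha}$ for $y \ge 1$. A Markov kernel acts on functions by
$Kh(v) = \int h(w) \, K(v, \dd w)$. All functions on Euclidean spaces are Borel.

\section{The forward tail chain}
\label{S:forward}

Stationarity plays no role in this section. The hypotheses are those of
\citet{JS14}, with the first written as a weak limit and the second in terms of
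sequences.

\begin{cond}
\label{C:RV}
For some $\alpha > 0$ and some probability measure $\Upsilon$ on $\Sp$,
\[
  \law\bigl( \norm{X_0}/x, \, X_0/\norm{X_0} \bigm| \norm{X_0} > x \bigr)
  \Rightarrow \law(Y) \otimes \Upsilon, \qquad x \to \infty.
\]
\end{cond}

\begin{cond}
\label{C:phi}
There is a measurable $\phi : \Sp \times \EE \to \RR^d$ with the following
properties.
\begin{itemize}
\item[(i)] If $e \in \EE$, $r_n \to \infty$ and $\theta_n \to \theta$ in $\Sp$,
then $\Phi(r_n \theta_n, e)/r_n \to \phi(\theta, e)$.
\item[(ii)] If $\Pr(\phi(\theta, \eps_1) = 0) > 0$ for some $\theta$, then almost
surely $\sup_{\norm{y} \le x} \norm{\Phi(y, \eps_1)} = O(x)$ as $x \to \infty$.
\end{itemize}
\end{cond}

Extend $\phi$ to $\RR^d \times \EE$ by $\phi(r\theta, e) = r \phi(\theta, e)$ for
$r \ge 0$ and $\theta \in \Sp$.

\begin{thm}
\label{T:forward}
Let $\{X_t\}$ satisfy \eqref{E:MC} and Conditions~\ref{C:RV} and~\ref{C:phi}.
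Take $Y, M_0, \eps_1, \eps_2, \ldots$ independent with $\law(M_0) = \Upsilon$,
and put $M_j = \phi(M_{j-1}, \eps_j)$. Then for every $t \ge 0$, as
$x \to \infty$,
\begin{equation}
\label{E:forward}
  \law \biggl( \frac{\norm{X_0}}{x}, \frac{X_0}{\norm{X_0}}, \ldots,
  \frac{X_t}{\norm{X_0}} \biggm| \norm{X_0} > x \biggr)
  \Rightarrow \law(Y, M_0, \ldots, M_t).
\end{equation}
\end{thm}

\begin{proof}
Let $x_n \to \infty$. By Skorokhod's theorem, the conditional laws in
Condition~\ref{C:RV} at $x = x_n$ can be realized by pairs $(Y_n, \Theta_n)$
converging almost surely to $(Y, M_0)$. Take the innovations independent of all
these variables, and set
\[
  r_n = x_n Y_n, \qquad X^n_0 = r_n \Theta_n, \qquad
  X^n_j = \Phi(X^n_{j-1}, \eps_j).
\]
Then $\{X^n_j\}$ has the law of $\{X_j\}$ given $\norm{X_0} > x_n$, so it
suffices to show that $X^n_j / r_n \to M_j$ almost surely. This holds for
$j = 0$. Suppose that it holds for $j-1$. On $\{M_{j-1} \ne 0\}$, the norm of
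$X^n_{j-1}$ tends to infinity and its direction converges, so by
Condition~\ref{C:phi}(i),
\[
  \frac{X^n_j}{r_n}
  = \frac{\norm{X^n_{j-1}}}{r_n} \,
    \frac{\Phi(X^n_{j-1}, \eps_j)}{\norm{X^n_{j-1}}}
  \to \norm{M_{j-1}} \, \phi\biggl( \frac{M_{j-1}}{\norm{M_{j-1}}}, \eps_j \biggr)
  = M_j .
\]
By Fubini's theorem, the event $\{M_{j-1} = 0\}$ is null unless
$\Pr(\phi(\theta, \eps_1) = 0) > 0$ for some $\theta$. In that case
Condition~\ref{C:phi}(ii) provides, for almost every outcome, a finite $C$ such
that $\norm{\Phi(y, \eps_j)} \le C(1 + \norm{y})$ for all $y$. Hence
$X^n_j / r_n \to 0 = M_j$ almost surely on $\{M_{j-1} = 0\}$.
\end{proof}

Call a Markov kernel $K$ on $\RR^d$ a \emph{tail kernel} if
$K(0, \cdot) = \delta_0$ and $K(rv, rB) = K(v, B)$ for all $r > 0$,
$v \in \RR^d$ and Borel sets $B$. The limit $\{M_t : t \ge 0\}$ in
Theorem~\ref{T:forward} is a Markov chain with the tail kernel
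$K(v, \cdot) = \law(\phi(v, \eps_1))$.

\section{Products of test functions}
\label{S:test}

The recursion \eqref{E:MC} is not needed for the rest of the argument. We retain
only its consequence \eqref{E:forward} and add stationarity.

\begin{cond}
\label{C:stat}
The process $\{X_t : t \in \ZZ\}$ is strictly stationary, and \eqref{E:forward}
holds for all $t \ge 0$ and some process $\{M_t : t \ge 0\}$ independent of $Y$.
We write $\Upsilon = \law(M_0)$.
\end{cond}

Let $\T$ be the set of functions $f : \RR^d \to [0,1]$ that vanish in a
neighbourhood of the origin and are continuous off $\Sp$. It contains the
functions $\chi_n(v) = \min\{1, \max(n\norm{v} - 1, 0)\}$, which increase to
$\1\{v \ne 0\}$.

\begin{lem}
\label{L:test}
Let $T$ be a finite set and let $Z^x = (Z^x_j)_{j \in T}$ and
$Z = (Z_j)_{j \in T}$ be random elements of $(\RR^d)^T$. If, as $x \to \infty$,
\begin{equation}
\label{E:test}
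  \EV \prod_{j \in J} f_j(Z^x_j) \to \EV \prod_{j \in J} f_j(Z_j)
\end{equation}
for all $J \subset T$ and all $f_j \in \T$, then $\law(Z^x) \Rightarrow \law(Z)$.
\end{lem}

\begin{proof}
By assumption, \eqref{E:test} holds for $J = T$ and $f_j \in \T \cup \{1\}$. Both
sides are linear in each $f_j$ and bounded by $\prod_j \sup |f_j|$. So
\eqref{E:test} extends to all $f_j$ in the uniform closure of the complex linear
span of $\T \cup \{1\}$. This closure contains every bounded continuous $f$,
which is the uniform limit of $f(0) + (f - f(0)) \chi_n$. Take
$f_j(v) = \exp(\mathrm{i} u_j' v)$ and apply L\'evy's continuity theorem.
\end{proof}

For a finite, nonempty $J \subset \ZZ$ and functions $f_j : \RR^d \to [0,1]$,
$j \in J$, put
\begin{equation}
\label{E:I}
  I_k = \int_0^\infty \EV \Bigl[ \prod_{j \in J} f_j(r M_{j-k}) \Bigr] \,
  \rho(\dd r).
\end{equation}
For the moment $M_t$ exists only for $t \ge 0$, so $I_k$ is defined only for
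$k \le \min J$.

\begin{lem}
\label{L:limit}
Under Condition~\ref{C:stat}, if $f_j \in \T$ for all $j \in J$, then
\[
  \lim_{x \to \infty} \frac{1}{V(x)} \, \EV \prod_{j \in J} f_j(X_j / x)
  = I_{\min J}.
\]
\end{lem}

\begin{proof}
By stationarity we may assume that $\min J = 0$. Choose $\delta \in (0,1)$ such
that $f_0(v) = 0$ for $\norm{v} \le \delta$. The expression under the limit is
then
\[
  \frac{V(\delta x)}{V(x)} \,
  \EV \Bigl[ \prod_{j \in J} f_j(X_j / x) \Bigm| \norm{X_0} > \delta x \Bigr].
\]
Apply \eqref{E:forward} at the threshold $\delta x$. The ratio tends to
$1/\Pr(Y > 1/\delta) = \delta^{-\alpha}$. The conditional expectation tends to
$\EV \prod_j f_j(\delta Y M_j)$, because $\Pr(\delta Y \norm{M_j} = 1) = 0$ for
every $j$. Finally, $\delta^{-\alpha} \law(\delta Y)$ is the restriction of
$\rho$ to $(\delta, \infty)$, and $f_0(r M_0) = 0$ for $r \le \delta$. So the
limit is $I_0$.
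\end{proof}

\section{Adjoint distributions and dual kernels}
\label{S:adjoint}

Let $\DD = \Sp \times (\RR^d \setminus \{0\})$, and for $f : \DD \to [0, \infty]$
put
\[
  \tilde f(\theta, m)
  = f\bigl( m / \norm{m}, \, \theta / \norm{m} \bigr) \, \norm{m}^\alpha .
\]

\begin{defn}
\label{D:adjoint}
Probability measures $P$ and $P^*$ on $\Sp \times \RR^d$ are \emph{adjoint} if
they have the same marginal $\Upsilon$ on $\Sp$ and
\begin{equation}
\label{E:adjoint}
  \int_\DD f \, \dd P^* = \int_\DD \tilde f \, \dd P
  \qquad \text{for all } f : \DD \to [0, \infty].
\end{equation}
\end{defn}

The relation is symmetric, since $f \mapsto \tilde f$ is an involution. Each of
the two laws determines the other: on $\DD$ by \eqref{E:adjoint}, and on
$\Sp \times \{0\}$ through the common marginal. These are the two equations by
which \citet[Definition~4.2]{JS14} define the adjoint. They also require the laws
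to be \emph{admissible}, which for $P$ means that
$\int_\DD \1_S(m/\norm{m}) \norm{m}^\alpha \, \dd P \le \Upsilon(S)$ for all Borel
sets $S \subset \Sp$. This follows from \eqref{E:adjoint} with
$f(\theta, m) = \1_S(\theta)$, and for $P^*$ by symmetry.

\begin{lem}
\label{L:exist}
Under Condition~\ref{C:stat}, the law $P = \law(M_0, M_1)$ has an adjoint.
\end{lem}

\begin{proof}
Define a measure $Q$ on $\DD$ by $\int f \, \dd Q = \int_\DD \tilde f \, \dd P$,
and let $Q_1$ be its marginal on $\Sp$. If $Q_1 \le \Upsilon$, then
$P^* = Q + (\Upsilon - Q_1) \otimes \delta_0$ is adjoint to $P$.

Let $\psi : \Sp \to [0,1]$ be continuous, so that
$h(v) = \psi(v/\norm{v}) \1\{\norm{v} > 1\}$ belongs to $\T$. Applying
Lemma~\ref{L:limit} to both sides of
$\EV[\chi_n(X_0/x) \, h(X_1/x)] \le \EV[h(X_1/x)]$ gives
\[
  \int_0^\infty \EV[\chi_n(r M_0) \, h(r M_1)] \, \rho(\dd r)
  \le \int_0^\infty \EV[h(r M_0)] \, \rho(\dd r).
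\]
Let $n \to \infty$. As
$\int h(rv) \, \rho(\dd r) = \psi(v/\norm{v}) \norm{v}^\alpha$ for $v \ne 0$,
monotone convergence yields $\int \psi \, \dd Q_1 \le \int \psi \, \dd\Upsilon$.
Thus $Q_1$ is finite and $Q_1 \le \Upsilon$ on closed sets, hence by regularity
on all Borel sets.
\end{proof}

Any law $P$ on $\Sp \times \RR^d$ can be disintegrated as
$P(\dd\theta, \dd m) = \Upsilon(\dd\theta) K(\theta, \dd m)$, and $K$ extends from
$\Sp$ to a tail kernel by $Kh(r\theta) = \int h(rm) \, K(\theta, \dd m)$,
$r \ge 0$. We call such a $K$ a \emph{tail kernel of $P$}. Let $\mu$ be the image
of $\rho \otimes \Upsilon$ under $(r, \theta) \mapsto r\theta$.

\begin{lem}
\label{L:dual}
Let $K$ and $K^*$ be tail kernels of adjoint laws $P$ and $P^*$. If
$g, h : \RR^d \to [0,1]$ and $g(0) = h(0) = 0$, then
\begin{equation}
\label{E:dual}
  \int g \, Kh \, \dd\mu = \int h \, K^* g \, \dd\mu .
\end{equation}
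\end{lem}

\begin{proof}
For $(\theta, m) \in \DD$ let
$f(\theta, m) = \int h(r\theta) \, g(rm) \, \rho(\dd r)$. The substitution
$r = u \norm{m}$ gives
\[
  \tilde f(\theta, m)
  = \norm{m}^\alpha \int h\Bigl( \frac{r m}{\norm{m}} \Bigr) \,
    g\Bigl( \frac{r \theta}{\norm{m}} \Bigr) \, \rho(\dd r)
  = \int g(u\theta) \, h(um) \, \rho(\dd u).
\]
Since $h(0) = 0$, the left-hand side of \eqref{E:dual} is
$\int_\DD \tilde f \, \dd P$. Since $g(0) = 0$, the right-hand side is
$\int_\DD f \, \dd P^*$. These are equal by \eqref{E:adjoint}.
\end{proof}

\section{The back-and-forth tail chain}
\label{S:BFTC}

\begin{defn}
\label{D:BFTC}
A process $\{M_t : t \in \ZZ\}$ is a \emph{back-and-forth tail chain} of index
$\alpha$, or $\BFTC(\alpha)$, if
\begin{itemize}
\item[(i)] $P = \law(M_0, M_1)$ and $P^* = \law(M_0, M_{-1})$ are adjoint;
\item[(ii)] given $M_0$, the sequences $\{M_t : t \ge 0\}$ and
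$\{M_{-t} : t \ge 0\}$ are independent Markov chains, governed by tail kernels
$K$ of $P$ and $K^*$ of $P^*$ respectively.
\end{itemize}
\end{defn}

This is Definition~5.1 of \citet{JS14}. There, (ii) takes the equivalent form
that each half is Markov, with the stated kernel, in its natural filtration
enlarged by the whole of the other half.

For a $\BFTC(\alpha)$, the numbers $I_k$ in \eqref{E:I} are defined for all
$k \in \ZZ$. Duality lets us change $k$.

\begin{lem}
\label{L:shift}
Let $\{M_t\}$ be a $\BFTC(\alpha)$. If $a \le b$ belong to $J$ and
$f_a(0) = f_b(0) = 0$, then $I_a = I_{a+1} = \cdots = I_b$.
\end{lem}

\begin{proof}
Write $\EV_v$ for expectation when the two independent chains, with kernels $K$
and $K^*$, both start from $M_0 = v$. For $a \le k < b$ put
\[
  g(v) = \EV_v \prod_{j \in J, \, j \le k} f_j(M_{j-k}), \qquad
  h(v) = \EV_v \prod_{j \in J, \, j > k} f_j(M_{j-k-1}).
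\]
Both kernels are absorbing at $0$, so $g(0) \le f_a(0) = 0$ and
$h(0) \le f_b(0) = 0$. By the independence of the two chains and the Markov
property at their first step,
\[
  \EV_v \prod_{j \in J} f_j(M_{j-k}) = g(v) \, Kh(v), \qquad
  \EV_v \prod_{j \in J} f_j(M_{j-k-1}) = K^* g(v) \, h(v).
\]
The process started from $r\theta$ has the law of $r$ times the process started
from $\theta$. Integrating against $\mu$ therefore gives
$I_k = \int g \, Kh \, \dd\mu$ and $I_{k+1} = \int h \, K^* g \, \dd\mu$. Now apply
Lemma~\ref{L:dual}.
\end{proof}

We come to the main result. The process $\{X_t\}$ in it need not be Markov.

\begin{thm}
\label{T:main}
Assume Condition~\ref{C:stat}, and let $\{M_t : t \ge 0\}$ be a Markov chain with
a tail kernel. Then this chain extends to a $\BFTC(\alpha)$
$\{M_t : t \in \ZZ\}$, independent of $Y$, such that for all $s, t \ge 0$, as
$x \to \infty$,
\begin{equation}
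\label{E:main}
  \law \biggl( \frac{\norm{X_0}}{x}, \frac{X_{-s}}{\norm{X_0}}, \ldots,
  \frac{X_t}{\norm{X_0}} \biggm| \norm{X_0} > x \biggr)
  \Rightarrow \law(Y, M_{-s}, \ldots, M_t).
\end{equation}
\end{thm}

\begin{proof}
By Lemma~\ref{L:exist}, $\law(M_0, M_1)$ has an adjoint; let $K^*$ be a tail
kernel of it. Generate $M_{-1}, M_{-2}, \ldots$ from $M_0$ by $K^*$,
conditionally independently of $Y$ and of the forward chain. The result is a
$\BFTC(\alpha)$. By the continuous mapping theorem, \eqref{E:main} will follow
from
\begin{equation}
\label{E:tail}
  \law( X_{-s}/x, \ldots, X_t/x \mid \norm{X_0} > x )
  \Rightarrow \law( Y M_{-s}, \ldots, Y M_t ).
\end{equation}
We use Lemma~\ref{L:test}. Let $J \subset \{-s, \ldots, t\}$ and $f_j \in \T$ for
$j \in J$. On both sides of \eqref{E:tail}, the coordinate at time $0$ has norm
greater than one almost surely, so inserting the factor $\1\{\norm{v} > 1\}$ at
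that time changes nothing. We may thus assume that $0 \in J$ and that
$f_0(v) = 0$ for $\norm{v} \le 1$. Then, by Lemmas~\ref{L:limit}
and~\ref{L:shift},
\[
  \EV \Bigl[ \prod_{j \in J} f_j(X_j/x) \Bigm| \norm{X_0} > x \Bigr]
  = \frac{1}{V(x)} \, \EV \prod_{j \in J} f_j(X_j/x)
  \to I_{\min J} = I_0 = \EV \prod_{j \in J} f_j(Y M_j).
\]
The last equality holds because $\law(Y)$ is the restriction of $\rho$ to
$(1, \infty)$.
\end{proof}

\begin{cor}[{\citealp[Corollary~5.1]{JS14}}]
\label{Cor:main}
Let $\{X_t : t \in \ZZ\}$ be a stationary chain satisfying \eqref{E:MC} and
Conditions~\ref{C:RV} and~\ref{C:phi}. Then \eqref{E:main} holds for all
$s, t \ge 0$, where $\{M_t : t \in \ZZ\}$ is a $\BFTC(\alpha)$ whose forward half
is the chain of Theorem~\ref{T:forward}.
\end{cor}

\begin{proof}
Theorem~\ref{T:forward} supplies the hypotheses of Theorem~\ref{T:main}.
\end{proof}

\begin{rem}
The laws $P$ and $P^*$ fix their tail kernels only outside a $\mu$-null cone in
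$\RR^d \setminus \{0\}$, but the choice of versions does not affect the law of a
$\BFTC(\alpha)$. Indeed, if $C$ is such a cone, then so is
$\{v : K(v, C) > 0\}$, by \eqref{E:dual} with $g(v) = \1\{v \ne 0\}$ and
$h = \1_C$. The same holds for $K^*$. Starting from $t = 0$, it follows that
$\Pr(M_t \in C) = 0$ for all $t$ and all such $C$.
\end{rem}

\section{The time-change formula and an example}
\label{S:examples}

Propositions~5.1 and~5.2 of \citet{JS14} characterize back-and-forth tail chains
through the time-change formula. We have not needed them, but they are of
independent interest, and they follow quickly from Lemmas~\ref{L:shift}
and~\ref{L:test}.

\begin{prop}
\label{P:timechange}
Let $\{M_t\}$ be a $\BFTC(\alpha)$.
\begin{itemize}
\item[(i)] Let $0 \le i \le s$ and $t \ge 0$, and let
$f : (\RR^d)^{s+t+1} \to [0, \infty)$ vanish whenever its first argument does.
Then
\begin{equation}
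\label{E:timechange}
  \EV f(M_{-s}, \ldots, M_t)
  = \EV \biggl[ f\biggl( \frac{M_{-s+i}}{\norm{M_i}}, \ldots,
    \frac{M_{t+i}}{\norm{M_i}} \biggr) \norm{M_i}^\alpha \, \1\{M_i \ne 0\} \biggr].
\end{equation}
\item[(ii)] Suppose that $\{Z_t : t \in \ZZ\}$ has the same law as $\{M_t\}$ at
nonnegative times and satisfies \eqref{E:timechange} with $i = s$, for all
$s, t \ge 0$ and all bounded $f$ as in (i). Then $\{Z_t\}$ and $\{M_t\}$ have the
same law.
\end{itemize}
\end{prop}

\begin{proof}
(i) Define
$\nu_i(B) = \int \Pr[ r (M_{-s+i}, \ldots, M_{t+i}) \in B ] \, \rho(\dd r)$, and
let $A$ be the set of $z = (z_{-s}, \ldots, z_t)$ with $z_{-s} \ne 0$ and
$\norm{z_0} > 1$. For a product $B \subset A$ of nonempty Borel sets,
Lemma~\ref{L:shift} with $a = -s$ and $b = 0$ gives
$\nu_i(B) = I_{-i} = I_0 = \nu_0(B)$. The set $A$ is itself such a product and
$\nu_0(A) \le 1$, so $\nu_i$ and $\nu_0$ agree on all Borel subsets of $A$. The
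two sides of \eqref{E:timechange} are the integrals of $f(z/\norm{z_0})$ over $A$
with respect to $\nu_0$ and $\nu_i$.

(ii) For $f_j \in \T$ we have
$\EV \prod_{j \in J} f_j(Z_j) = \EV \prod_{j \in J} f_j(M_j)$. If $\min J \ge 0$,
this holds by assumption. Otherwise, \eqref{E:timechange} with $i = s = -\min J$
expresses both sides through the common forward law. Apply Lemma~\ref{L:test} to
a family that does not depend on $x$.
\end{proof}

Equation~\eqref{E:dual} can also be used to compute backward kernels.

\begin{ex}
Let $X_t = R_t U_t X_{t-1} + B_t$, where the triples $(R_t, U_t, B_t)$ are
i.i.d.\ copies of $(R, U, B)$, with $R \ge 0$ a scalar and $U$ an orthogonal
matrix. Condition~\ref{C:phi} holds, and $Kh(v) = \EV h(RUv)$. Assume that the
chain is stationary and satisfies Condition~\ref{C:RV} with $\Upsilon$ uniform.
Then $\mu$ is invariant under orthogonal maps and
$\mu(c \, \cdot) = c^{-\alpha} \mu$ for $c > 0$. For $g$ and $h$ as in
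Lemma~\ref{L:dual}, the substitution $w = RUv$ gives
\[
  \int g \, Kh \, \dd\mu
  = \int h(w) \, \EV\bigl[ R^\alpha g(U'w/R) \, \1\{R > 0\} \bigr] \, \mu(\dd w).
\]
Comparison with \eqref{E:dual} identifies $K^*(w, \cdot)$ away from the origin,
and the remaining mass sits at the origin. Thus, for $\mu$-almost every $w$ and
all bounded $g$,
\[
  K^* g(w) = \EV\bigl[ R^\alpha g(U'w/R) \, \1\{R > 0\} \bigr]
  + (1 - \EV[R^\alpha]) \, g(0).
\]
When $R > 0$ is independent of $U$ and $\EV[R^\alpha] = 1$, this is the backward
kernel found in \citet[Example~6.1]{JS14}.
\end{ex}

\end{document}
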